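\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\shE}{\mathcal{E}}
\newcommand{\shN}{\mathcal{N}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\shR}{\mathcal{R}}
\newcommand{\fom}{\mathfrak{m}}
\newcommand{\fon}{\mathfrak{n}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\plusgr}{{+\mathrm{gr}}}

\begin{document}

\title{Tight closure and cross products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13A35, 13D45, 14H60}

\begin{abstract}
We give an elementary proof of Brenner's degree bounds for the solid closure
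and the plus closure of three homogeneous elements in a two-dimensional normal
graded domain. One argument yields both bounds. It rests on a comparison of
leading coefficients and on the formula for the double cross product.
\end{abstract}

\maketitle

%===========================================================
\section*{Introduction}

The purpose of this note is to prove the two main results of Brenner's paper
\cite{bundles} by a direct computation.

Let $R$ be a two-dimensional normal standard graded domain over an
algebraically closed field. Let $I=(f_1,f_2,f_3)$ be generated by homogeneous
primary elements of degrees $d_1,d_2,d_3$, and put $d=d_1+d_2+d_3$.
The first result \cite[Theorem 10.3]{bundles} holds in every characteristic and
concerns the solid closure $I^\star$, which is the tight closure in
characteristic $p>0$ \cite[Theorem 8.6]{solid}. It says that
$R_{\geq d/2}\subseteq I^\star$ if $d$ is even and the ruled surface defined by
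the relations for the $f_i$ has $e$-invariant $0$.
The second result \cite[Theorem 10.7]{bundles} says that, in characteristic
$p>0$, a primary relation of total degree $k$ puts $R_{\geq\max(k,d-k)}$ into
the graded plus closure $I^\plusgr$. For the Fermat cubic they recover Singh's
computations that $xyz$ lies in the tight closure \cite{singhtight} and in the
plus closure \cite{singhplus} of $(x^2,y^2,z^2)$.

Here is the idea of our proof. Regard $f=(f_1,f_2,f_3)$ as a vector, let $g$ be
a primary relation, so that $f\cdot g=0$, and let $h\neq0$ be an element of the
required degree. We enlarge the ring so that the relation $hg$ becomes a Koszul
relation, $hg=f\times\sigma$. Then $\sigma$ is orthogonal to $g$, and a second
enlargement gives $\sigma=g\times\tau$. Now
$$hg=f\times(g\times\tau)=(f\cdot\tau)\,g\,,\qquad\text{hence}\qquad
h=f\cdot\tau\,.$$
Each enlargement is built from one new element $s$. If $s$ is an indeterminate,
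then a look at leading coefficients shows that no elements of negative degree
appear, and this suffices for solid closure. In characteristic $p$ we may
impose a monic equation on $s$, and the same construction gives a finite
extension.

The original proof of the first result shows that a divisor on a projective
threefold is numerically effective but not big, so that its complement is not
affine. The more general bound in \cite[Theorems 4.4 and 6.4]{slopes} also
passes through bigness and uses the theory of ample vector bundles. For tight
closure there is a short proof by Frobenius pull-back and Serre duality, valid
for every strongly semistable relation bundle \cite[Theorem 5.2]{survey}; by
itself it gives neither characteristic zero nor the plus closure. The second
result is proved in \cite{bundles} and in \cite[Proposition 3.3]{computing} by
a separate argument, with the Fitting decomposition of $H^1(\shO)$ and
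Artin--Schreier covers. Our proof is confined to three generators, but it
treats both closures and all characteristics together. It needs no intersection
theory, affineness criterion, semistability, duality or reduction modulo $p$.
The curve $\Proj R$ enters only to translate the hypothesis $e=0$.

Several ingredients are borrowed. Enlarging a ring to trivialize a relation is
Hochster's method of modifications and forcing algebras \cite{solid}, and our
enlargement is the ring of functions on an affine-linear bundle of rank one in
the sense of \cite{bundles}. The monic equation for $s$ comes from the
equational lemma of Hochster and Huneke \cite[Theorem 2.2]{hh}, in the form
given by Huneke and Lyubeznik \cite[Lemma 2.2]{hl}. The class $1/xy$ is the one
used for the monomial conjecture and in \cite{rescue}, and the reduction to
degree zero occurs in \cite[Corollary 3.5]{rss}. Our two enlargements
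correspond to the two invertible sheaves in the proof of
\cite[Theorem 10.7]{bundles}. What appears to be new is the cross product
computation, together with the leading coefficient argument which makes it work
for both closures. None of the results just cited is assumed below.

Section \ref{admissible} constructs the enlargements, and section \ref{cross}
contains the computation. In section \ref{bounds} we deduce the two results
(Theorems \ref{solidbound} and \ref{plusbound}). Their auxiliary hypotheses in
\cite{bundles}, that $f_1,f_2$ be parameters and that the $f_i$ be pairwise
primary, are not needed.

%===========================================================
\section{Solid closure and admissible algebras}
\label{admissible}

Throughout, $K$ is an algebraically closed field, $R$ is a two-dimensional
normal standard graded $K$-domain, and $\fom=R_+$. We fix parameters
$x,y\in R_1$. Then $R$ is finite over $K[x,y]$, and $R=R_x\cap R_y$ by
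normality. Elements of an $R$-algebra $B$ are called \emph{primary} if they
generate the unit ideal in $B_x$ and in $B_y$. For $B=R$ this means, as in
\cite{bundles}, that they have no common zero outside $\fom$.

Let $I=(f_1,\ldots,f_n)$ and $h\in R$, and let
$A=R[T_1,\ldots,T_n]/(\sum f_iT_i+h)$ be the forcing algebra. By definition
\cite[Definition 1.1]{bundles}, $h$ lies in the \emph{solid closure} $I^\star$
if $H^{\dim R'}_{\fon}(A\otimes_RR')\neq0$ whenever $R'$ is the completion of
$R$ at a maximal ideal $\fon$, taken modulo a minimal prime. It lies in the
\emph{graded plus closure} $I^\plusgr$ if $h\in IS$ for some finite graded
extension domain $S$ of $R$.

\begin{definition}
A $\ZZ$-graded $R$-algebra $B\neq0$ is \emph{admissible} if it is torsion-free
over $R$, if $B_n=0$ for $n<0$, and if $B=B_x\cap B_y$ inside $B_{xy}$.
\end{definition}

Thus $R$ itself is admissible. We do not require $B$ to be Noetherian or
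reduced.

\begin{lemma}
\label{closure}
Let $I\subseteq R$ be generated by homogeneous primary elements and let $B$ be
admissible. Then $IB\cap R\subseteq I^\star$. If $B$ is finite over $R$, then
$IB\cap R\subseteq I^\plusgr$.
\end{lemma}

\begin{proof}
Suppose that $1/xy=u+v$ with $u\in B_x$ and $v\in B_y$. We may take $u$ and $v$
homogeneous of degree $-2$. Then
$$xu=1/y-xv\in B_x\cap B_y=B$$
has degree $-1$, so $u=0$. Likewise $v=0$, which is absurd. Hence the class of
$1/xy$ in $H^2_\fom(B)=B_{xy}/(B_x+B_y)$ is not zero.

If $h\in IB\cap R$, then its forcing algebra $A$ maps to $B$, and so
$H^2_\fom(A)\neq0$. This module does not change when we tensor $A$ with the
$\fom$-adic completion of $R$, which is a domain because its associated graded
ring is $R$. At every other maximal ideal we have $IR'=R'$, so $R'$ is a direct
summand of $A\otimes_RR'$ and the condition holds automatically. Thus
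$h\in I^\star$.

For the second claim we divide $B$ by a minimal prime. Such a prime is
homogeneous, and it meets $R$ in $0$ because it consists of zero divisors.
\end{proof}

\begin{lemma}
\label{split}
Let $B$ be admissible and let $\gamma\in B_{xy}$ be homogeneous of degree
$\geq0$.
\begin{enumerate}
\item[(i)] There is an admissible $B'\supseteq B$ such that
$\gamma\in B'_x+B'_y$.
\item[(ii)] If $\Char K=p>0$ and $B$ is finite over $R$, then $B'$ can be
chosen finite over $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to treat $\gamma/x^{\deg\gamma}$, so we assume that
$\deg\gamma=0$.

(i) Let $s$ be an indeterminate of degree $0$, put $t=\gamma-s$, and define
$$B'=B_x[s]\cap B_y[t]\quad\text{inside}\quad C=B_{xy}[s]\,.$$
This graded ring contains $B$ and is torsion-free over $R$. From
$B'_x\subseteq B_x[s]$ and $B'_y\subseteq B_y[t]$ we get $B'_x\cap B'_y=B'$.
For large $N$ we have $x^N\gamma\in B_y$, hence $x^Ns=x^N\gamma-x^Nt\in B'$.
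Thus $s\in B'_x$, and symmetrically $t\in B'_y$, so that
$\gamma=s+t\in B'_x+B'_y$.

Now write a homogeneous element $b\neq0$ of $B'$ as a polynomial in $s$ over
$B_x$ and as a polynomial in $t=\gamma-s$ over $B_y$. The two leading
coefficients agree up to sign, so they lie in $B_x\cap B_y=B$. They have the
same degree as $b$ in the grading. Therefore $\deg b\geq0$, and $B'$ is
admissible.

(ii) Let $b_1,\ldots,b_l$ be homogeneous generators of the $K[x,y]$-module $B$.
The $K$-vector space $(B_{xy})_0$ is spanned by the elements $b_ix^\mu y^\nu$
with $\mu+\nu=-\deg b_i$. All but finitely many of them have $\mu\geq0$ or
$\nu\geq0$, and these lie in $B_y$ or in $B_x$. Hence
$\gamma,\gamma^p,\gamma^{p^2},\ldots$ are linearly dependent modulo $B_x+B_y$.
This gives a monic polynomial $P(T)=\sum c_iT^{p^i}\in K[T]$, of degree $q$
say, such that
$$P(\gamma)=u+v\,,\qquad u\in(B_x)_0\,,\quad v\in(B_y)_0\,.$$
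We define $B'$ as before, but inside $C=B_{xy}[s]/(P(s)-u)$, which is free over
$B_{xy}$ with basis $1,s,\ldots,s^{q-1}$. In $C$ we have $P(s)=u$, and
$P(t)=v$ because $P$ is additive. So every element of $B'$ is a polynomial of
degree $<q$ in $s$ over $B_x$, and also one of degree $<q$ in $t$ over $B_y$.
With these representations the proof of (i) applies word for word.

Finally, filter $B'$ by the degree in $s$. The leading coefficient embeds each
of the $q$ successive quotients into the finite $R$-module $B$. Hence $B'$ is
finite over $R$.
\end{proof}

%===========================================================
\section{Relations and cross products}
\label{cross}

For triples over a commutative ring we use the usual dot and cross products.
They satisfy $a\times a=0$, $(a\times b)\cdot b=0$ and
\begin{equation}
\label{double}
a\times(b\times c)=(a\cdot c)\,b-(a\cdot b)\,c\,.
\end{equation}
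Let $B$ be graded and let $a\in B^3$ with $a_i\in B_{\alpha_i}$. A
\emph{relation for $a$ of total degree $\rho$} is a triple $r$ with
$r_i\in B_{\rho-\alpha_i}$ and $a\cdot r=0$. A triple is called primary if its
entries are primary.

\begin{lemma}
\label{koszul}
Let $B$ be admissible and let $a\in B^3$ be primary, $a_i\in B_{\alpha_i}$. Let
$r$ be a relation for $a$ of total degree $\alpha_1+\alpha_2+\alpha_3+n$, where
$n\geq0$. Then there are an admissible $B'\supseteq B$ and elements
$\sigma_i\in B'_{\alpha_i+n}$ such that $r=a\times\sigma$. If $\Char K>0$ and
$B$ is finite over $R$, then $B'$ can be chosen finite over $R$.
\end{lemma}

\begin{proof}
Choose $u\in B_x^3$ and $v\in B_y^3$ with $a\cdot u=a\cdot v=1$, where $u_i$
and $v_i$ are homogeneous of degree $-\alpha_i$. By \eqref{double},
$$a\times(r\times u)=r=a\times(r\times v)\,.$$
So $w=r\times u-r\times v$ satisfies $a\times w=0$, and therefore
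$0=u\times(a\times w)=(u\cdot w)\,a-w$. Thus $w=\gamma a$ with
$\gamma=u\cdot w\in B_{xy}$. The $i$-th entries of $r\times u$ and $r\times v$
have degree $\alpha_i+n$, so $\gamma$ has degree $n$. By Lemma \ref{split} we
may write $\gamma=s+t$ with $s\in B'_x$ and $t\in B'_y$ homogeneous of degree
$n$. Then
$$\sigma:=r\times u-sa=r\times v+ta$$
has its entries in $B'_x\cap B'_y=B'$, and $a\times\sigma=r$.
\end{proof}

For the rest of the paper $f_1,f_2,f_3\in R$ are homogeneous primary elements
of degrees $d_1,d_2,d_3$. We write $f$ for this triple, $I$ for the ideal it
generates, and $d=d_1+d_2+d_3$.

\begin{proposition}
\label{main}
Suppose that $f$ has a primary relation $g$ of total degree $k$ over an
admissible algebra $B$, and put $m=\max(k,d-k)$. Then $R_{\geq m}\subseteq IB'$
for some admissible $B'\supseteq B$. If $\Char K>0$ and $B$ is finite over $R$,
then $B'$ can be chosen finite over $R$.
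\end{proposition}

\begin{proof}
The ideal $R_{\geq m}$ is generated by finitely many elements
$0\neq h\in R_m$. The hypothesis persists when $B$ is enlarged, so we may treat
them one at a time.

The triple $hg$ is a relation for $f$ of total degree $m+k\geq d$. After
enlarging $B$ by Lemma \ref{koszul} we have
$$hg=f\times\sigma\,,\qquad\deg\sigma_i=d_i+m+k-d\,.$$
Then $h\,(g\cdot\sigma)=(f\times\sigma)\cdot\sigma=0$, and so $g\cdot\sigma=0$.
Since $\deg g_i=k-d_i$, the triple $\sigma$ is a relation for $g$ of total
degree
$$m+2k-d\ \geq\ 3k-d\ =\ \deg g_1+\deg g_2+\deg g_3\,.$$
A second application of Lemma \ref{koszul} gives $\sigma=g\times\tau$ over some
admissible $B'$. By \eqref{double},
$$hg=f\times(g\times\tau)=(f\cdot\tau)\,g\,.$$
As the $g_i$ generate the unit ideal in $B'_x\supseteq B'$, it follows that
$h=f\cdot\tau\in IB'$. In positive characteristic both enlargements can be
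chosen to preserve finiteness over $R$.
\end{proof}

%===========================================================
\section{Degree bounds for three elements}
\label{bounds}

On the smooth projective curve $Y=\Proj R$, the sheaf of relations $\shR(m)$ is
defined by the exact sequence
$$0\longrightarrow\shR(m)\longrightarrow\bigoplus_{i=1}^3\shO_Y(m-d_i)
\stackrel{f}{\longrightarrow}\shO_Y(m)\longrightarrow0\,.$$
It is locally free of rank two and of degree $(2m-d)\deg\shO_Y(1)$. The ruled
surface $\PP(f_1,f_2,f_3)$ of \cite{bundles} is the projective bundle of its
dual. By definition \cite[V.2.8]{hartshorne}, its \emph{$e$-invariant} is
$-\deg\shE$, where $\shE$ is a \emph{normalized} twist of this dual by an
invertible sheaf. Normalized means that $\shE$ has a nonzero section, while no
twist of $\shE$ by an invertible sheaf of negative degree has one. A locally
free sheaf of rank two is a twist of its own dual, so $\shE$ is also a twist of
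$\shR(m)$.

\begin{theorem}
\label{solidbound}
Let $K$ have any characteristic. Suppose that $d_1+d_2+d_3=2m$ is even and that
$\PP(f_1,f_2,f_3)$ has $e$-invariant $0$. Then
$R_{\geq m}\subseteq(f_1,f_2,f_3)^\star$.
\end{theorem}

\begin{proof}
Write $\shE=\shR(m)\otimes\shN$ with $\shN$ invertible. Both $\shE$ and
$\shR(m)$ have degree $0$, so $\deg\shN=0$. A nonzero section $g$ of $\shE$
vanishes nowhere, since a zero at a point $Q$ would make it a section of
$\shE(-Q)$. Thus we have sections $g_i\in H^0(Y,\shN(m-d_i))$ without common
zero such that $f\cdot g=0$. They belong to the domain
$$B=\bigoplus_{n\in\ZZ}B_n\,,\qquad
B_n=\bigoplus_{j\in\ZZ}H^0(Y,\shN^j(n))\,,$$
which contains $R$. For $n<0$ the invertible sheaves $\shN^j(n)$ have negative
degree, so $B_n=0$. The rings $B_x$, $B_y$ and $B_{xy}$ are the corresponding
sums of sections over $D_+(x)$, $D_+(y)$ and $D_+(xy)$
\cite[II.5.14]{hartshorne}. Hence $B=B_x\cap B_y$ by the sheaf axiom, and $B$
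is admissible.

The $g_i$ define a surjection $\bigoplus_i\shN^{-1}(d_i-m)\to\shO_Y$, which is
surjective on sections over the affine sets $D_+(x)$ and $D_+(y)$. So $g$ is a
primary relation for $f$ over $B$ of total degree $m$. Now apply Proposition
\ref{main} with $k=m$, and Lemma \ref{closure}.
\end{proof}

\begin{theorem}
\label{plusbound}
Suppose that $f_1,f_2,f_3$ have a primary relation of total degree $k$ over
$R$, and put $m=\max(k,d_1+d_2+d_3-k)$. Then
$R_{\geq m}\subseteq(f_1,f_2,f_3)^\star$. If $\Char K>0$, then
$R_{\geq m}\subseteq(f_1,f_2,f_3)^\plusgr$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{main} with $B=R$, and Lemma \ref{closure}.
\end{proof}

\begin{example}
Let $R=K[x,y,z]/(x^3+y^3+z^3)$ with $\Char K\neq3$, and take
$f=(x^2,y^2,z^2)$, $g=(x,y,z)$ and $h=xyz$. In both applications of Lemma
\ref{koszul} we may use $u=(1/a_1,0,0)$ and $v=(0,1/a_2,0)$, which gives
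$\gamma=r_3/(a_1a_2)$. The two elements to be split are
$$\frac{z^2}{xy}=s+t\qquad\text{and then}\qquad
-\frac{yz}{x^2}-s\,\frac{z^2}{xy}=s'+t'\,.$$
The equation $h=f\cdot\tau$ reads
$$xyz=(-s'x)\,x^2+\Bigl(-\frac{y^2z}{x^2}-s\,\frac{z^2}{x}-s'y\Bigr)y^2
+\Bigl(-\frac{yz^2}{x^2}+s\,\frac{y^2}{x}-s'z\Bigr)z^2\,,$$
and the three coefficients lie in $B'$. This one identity shows that
$xyz\in(x^2,y^2,z^2)^\star$ and, in positive characteristic, that
$xyz\in(x^2,y^2,z^2)^\plusgr$.
\end{example}

%===========================================================
\begin{thebibliography}{99}

\bibitem{bundles}
H. Brenner, \emph{Tight closure and projective bundles},
J. Algebra \textbf{265} (2003), 45--78; arXiv:math/0209300.

\bibitem{rescue}
H. Brenner, \emph{How to rescue solid closure}, arXiv:math/0209305.

\bibitem{slopes}
H. Brenner, \emph{Slopes of vector bundles on projective curves and
applications to tight closure problems},
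Trans. Amer. Math. Soc. \textbf{356} (2004), 371--392.

\bibitem{computing}
H. Brenner, \emph{Computing the tight closure in dimension two},
arXiv:math/0303116.

\bibitem{survey}
H. Brenner, \emph{Forcing algebras, syzygy bundles, and tight closure},
arXiv:0901.3051.

\bibitem{hartshorne}
R. Hartshorne, \emph{Algebraic Geometry}, Springer, New York, 1977.

\bibitem{solid}
M. Hochster, \emph{Solid closure},
Contemp. Math. \textbf{159} (1994), 103--172.

\bibitem{hh}
M. Hochster and C. Huneke, \emph{Infinite integral extensions and big
Cohen--Macaulay algebras}, Ann. of Math. \textbf{135} (1992), 53--89.

\bibitem{hl}
C. Huneke and G. Lyubeznik, \emph{Absolute integral closure in positive
characteristic}, Adv. Math. \textbf{210} (2007), 498--504.

\bibitem{rss}
P. Roberts, A. K. Singh and V. Srinivas, \emph{Annihilators of local cohomology
in characteristic zero}, Illinois J. Math. \textbf{51} (2007), 237--254.

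\bibitem{singhtight}
A. K. Singh, \emph{A computation of tight closure in diagonal hypersurfaces},
J. Algebra \textbf{203} (1998), 579--589.

\bibitem{singhplus}
A. K. Singh, \emph{Separable integral extensions and plus closure},
Manuscripta Math. \textbf{98} (1999), 497--506.

\end{thebibliography}

\end{document}
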